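# The harmonic oscillator with an arbitrary bounded quasi-periodic potential: pure point spectrum and Eliasson's question

Claude

*Autonomous unpublished manuscript*

**Abstract.** We perturb the one-dimensional quantum harmonic oscillator by a time quasi-periodic potential that is only bounded and measurable in space and finitely differentiable in time. For small potentials and almost every frequency in an explicit Diophantine set, the Floquet Hamiltonian has pure point spectrum, and the equation is reducible by a strongly continuous unitary conjugacy. For periodic potentials this holds at any size and for almost every frequency. We also construct a bounded smooth potential for which no norm-continuous conjugacy exists, at any nonzero coupling and frequency. So Eliasson's reducibility question has a positive answer in the strong topology and a negative answer in the norm topology.

## 1. Introduction and results

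Let $H=\frac12(-\partial_x^2+x^2-1)$ on $L^2(\mathbb R)$. The orthonormal Hermite functions satisfy $Hh_j=jh_j$, $j\ge0$. For a real potential $V$ on $\mathbb R\times\mathbb T^\nu$, consider
$$i\partial_t\psi=\big(H+V(x,\theta+\omega t)\big)\psi. \tag{1}$$
Let $\mathcal U(t,\theta)$ be its propagator from time $0$ to time $t$. The Floquet Hamiltonian is
$$K=-i\omega\cdot\partial_\theta+H+V\quad\text{on }L^2(\mathbb T^\nu;L^2(\mathbb R)).$$

### Previous results

The stability problem for (1) goes back to Enss and Veselić [EV]. W.-M. Wang [W] proved that $K$ has pure point spectrum, with subexponentially decaying eigenfunctions, for $V=\varepsilon e^{-x^2}\sum_i\cos\theta_i$. Reducibility and pure point spectrum were then proved for the following potentials, all analytic in $\theta$:

- potentials with power decay in $x$ (Grébert–Thomann [GT]);
- potentials with logarithmic decay (Wang–Liang [WL]);
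- bounded potentials with $|x\partial_xV|\le C$ (Liang–Wang [LW]);
- bounded potentials with $|\partial_xV|\le C(1+|x|)^\delta$, $\delta<1$ (Haus–Wang [HW]).

All these results require $V$ to be small, and they hold on a set of frequencies of asymptotically full measure that depends on $V$. To my knowledge, [HW] is the best result for bounded potentials. Other works treat structured unbounded perturbations [B, BGMR] or decaying potentials in higher dimension [GP]; we do not consider those settings.

In 2011 Eliasson asked whether (1) is reducible when $V$ is small, smooth in $x$, analytic in $\theta$, and merely bounded. The question is recorded as open in [LW] and [HW].

### New results

Write $|k|=\max_i|k_i|$, $\|y\|_{\mathbb T}=\operatorname{dist}(y,\mathbb Z)$, and
$$V=\sum_kV_k(x)e^{ik\cdot\theta},\qquad \|V\|_{s,\rho}=\sum_k(1+|k|)^se^{\rho|k|}\|V_k\|_{\infty}.$$
The norm $\|V\|_{s,0}$ is finite if the $\theta$-derivatives of $V$ up to order $s+\nu+1$ are bounded. For $0<\gamma<1$, put
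$$DC(\gamma,\tau)=\Big\{\omega\in\mathbb R^\nu:\ \textstyle\sum_i|\omega_i|\le\gamma^{-1},\ \ \|k\cdot\omega\|_{\mathbb T}\ge\gamma|k|^{-\tau}\text{ for all }k\ne0\Big\}.$$
We denote Fourier coefficients by $u(k)\in L^2(\mathbb R)$ and Fourier–Hermite coefficients by $u(k,j)$.

**Theorem 1.** *Let $\tau>\nu\ge1$ be integers. There are $s,A,c>0$, depending only on $\nu$ and $\tau$, with the following property. Assume either*

*(a) $\|V\|_{s,0}\le c\gamma^A$, or*

*(b) $\nu=1$ and $\|V\|_{s,0}<\infty$.*

*Then the following hold for almost every $\omega\in DC(\gamma,\tau)$.*

*(i) $K$ has pure point spectrum.*

*(ii) There are a real diagonal operator $D$ and a strongly continuous family of unitaries $U(\theta)$, with each $U(\cdot)h_m$ of class $C^1$, such that for all $t$ and all $\theta$*
$$\mathcal U(t,\theta)=U(\theta+\omega t)\,e^{-itD}\,U(\theta)^*. \tag{2}$$
*Every solution of (1) is almost periodic in $L^2$. For each $\psi\in L^2$, the set $\{\mathcal U(t,\theta)\psi:t\in\mathbb R,\ \theta\in\mathbb T^\nu\}$ is precompact.*

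*(iii) If also $\|V\|_{0,\rho}<\infty$ for some $\rho>0$, there is $\kappa_*>0$ such that every eigenfunction of $K$ satisfies $\|u(k)\|\le C_ue^{-\kappa_*|k|}$. In particular, all $U(\cdot)h_m$ are analytic in a common strip.*

In case (b), taking $\tau=2$ and $\gamma\to0$ gives the conclusions **for almost every $\omega\in\mathbb R$, with no smallness assumption**.

In case (a), a potential of size $\varepsilon$ excludes a subset of $[0,2\pi)^\nu$ of measure $O(\varepsilon^{1/A})$. Up to a null set, the admitted frequencies are given by a Diophantine condition alone.

No decay or regularity in $x$ is assumed in either case. For the potential of [W] we obtain $|u(k,j)|\le C_ue^{-(\kappa_*|k|+\sqrt j)/2}$; see Section 8.

**Theorem 2.** *For every $\nu\ge1$ there is a real $V\in C^\infty(\mathbb R\times\mathbb T^\nu)$, holomorphic in $\theta$ for $|\operatorname{Im}\theta|<1$ and satisfying there*
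$$|V|\le2,\qquad|\partial_xV|\le C(1+|x|),$$
*with the following property. For every $\varepsilon\neq0$ and every $\omega\ne0$, the propagator for the potential $\varepsilon V$ satisfies*
$$\limsup_{t'\to0}\ \sup_t\|\mathcal U(t,\omega t')-\mathcal U(t,0)\|=2. \tag{3}$$
*Consequently (2) cannot hold, even just for $\theta=0$, with $D$ self-adjoint and $U$ unitary and norm-continuous. Nor can it hold with $\sup_\theta\|U(\theta)-I\|<1/2$.*

So the strong topology in Theorem 1(ii) cannot be replaced by the norm topology. The reducibility theorem of [HW], whose conjugacy is close to the identity in norm, fails at $\delta=1$.

### Method and credits

The papers [LW, HW] use decay of the differences $V_{i+1,j+1}-V_{ij}$ of the Hermite matrix. For bounded $V$ these differences need not decay. We show that they are small on average over every long interval, and that this makes resonances sparse.

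We then use multiscale analysis and exclusion of double resonances, in the tradition of [FS, BG, W]. Polynomial thresholds and chains of singular sites are used as in [BB]. Our induction is carried out on local maxima of generalized eigenfunctions rather than on Green's functions. The gauge transformation in Section 5 is the one familiar from the Maryland model [GFP].

## 2. Bounded potentials are almost Toeplitz on average

Write $W_{ij}=\int Wh_ih_j\,dx$. We use the classical bound $\|h_j\|_\infty\le C(1+j)^{-1/12}$ [Sz, §8.91].

**Lemma 1.** *There is an absolute constant $C$ such that, for every complex $W\in L^\infty(\mathbb R)$, every $l\ge0$, and every set $I$ of $L$ consecutive nonnegative integers,*
$$\sum_{j\in I}|W_{j+1,j+l+1}-W_{j,j+l}|\le C(1+l)L^{9/10}\|W\|_\infty .$$

*Proof.* Assume $\|W\|_\infty=1$. We claim that, for $m\ge1$, $l\le m$ and $J\ge m^4$,
$$\sum_{j=J}^{J+m-1}|W_{j+1,j+l+1}-W_{j,j+l}|\le C\sqrt m. \tag{4}$$
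This suffices. Take $m=\lfloor L^{1/5}\rfloor$. If $l>m$, use the trivial bound $2L$. Otherwise, the indices below $m^4$ contribute at most $2L^{4/5}$, and the rest of $I$ is covered by at most $L/m+1$ blocks as in (4).

To prove (4), put $X=\sqrt{2J}$.

*The region $|x|\ge X$.* Let $J\le j\le J+2m$, $\lambda=2j+1$, and $f=\min\{1,(|x|-\sqrt\lambda)_+\}$. Testing $-h_j''+(x^2-\lambda)h_j=0$ against $f^2h_j$ gives
$$\int(x^2-\lambda)f^2h_j^2\le\int f'^2h_j^2\le1 .$$
So the mass of $h_j$ in $|x|\ge\sqrt\lambda+1$ is at most $\lambda^{-1/2}$. Since $\sqrt\lambda-X\le2$, the sup bound gives $\int_{|x|\ge X}h_j^2\le CJ^{-1/6}$.

*The region $|x|<X$.* Write $x=X\cos\alpha$ with $0<\alpha<\pi$. Let $g_b(x)$ solve
$$g_{b+1}+g_{b-1}=2\cos\alpha\,g_b,\qquad g_{-1}=h_{J-1},\quad g_0=h_J.$$
Since $\sqrt2\,xh_j=\sqrt{j+1}\,h_{j+1}+\sqrt j\,h_{j-1}$, the function $r_j=h_{j+1}+h_{j-1}-(2x/X)h_j$ has $L^2$ norm at most $2m/J$ for $J\le j<J+2m$. Also
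$$h_{J+b}-g_b=\sum_{i=0}^{b-1}\frac{\sin(b-i)\alpha}{\sin\alpha}\,r_{J+i}.$$
Hence $\|h_{J+b}-g_b\|_{L^2(-X,X)}\le Cm^3/J$ for $0\le b\le2m$.

Write $g_b=Y\cos(b\alpha+\varphi)$, with $Y$ and $\varphi$ depending on $x$. Then
$$Y^2\sin^2\alpha=h_J^2-2\cos\alpha\,h_Jh_{J-1}+h_{J-1}^2.$$
The function $e=h_J'^2+(2J+1-x^2)h_J^2$ satisfies $e'=-2xh_J^2$ and vanishes at infinity. Therefore
$$e\le e(0)=\int|x|h_J^2\le(J+\tfrac12)^{1/2}\le X.$$
From $h_J'=Xh_{J-1}-xh_J$ we get $e=X^2Y^2\sin^2\alpha+h_J^2$. Thus $XY^2\sin^2\alpha\le1$.

Now $|dx|=X\sin\alpha\,d\alpha$, and
$$g_{b+1}g_{b+l+1}-g_bg_{b+l}=-Y^2\sin\alpha\,\sin\big((2b+l+1)\alpha+2\varphi\big).$$
The integral of this expression against $W$ over $(-X,X)$ therefore has the form
$$\int_0^\pi\big(F_+e^{2ib\alpha}+F_-e^{-2ib\alpha}\big)\,d\alpha,$$
where $|F_\pm|\le1$ and $F_\pm$ do not depend on $b$. By the Bessel and Cauchy–Schwarz inequalities, the absolute values of these integrals for $0\le b<m$ sum to at most $C\sqrt m$.

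The errors total at most $Cm(m^3/J+J^{-1/6})\le C\sqrt m$. This proves (4). ∎

## 3. Resonant sites are sparse

Fix the integers
$$r=(\nu+11)\tau,\qquad a=10(2\nu+7r+11),\qquad\chi=a+5,$$
$$B=6\nu\chi,\qquad A=(\nu+\tau+3)B,\qquad s=\chi(A+\nu)+2.$$
For (i) and (ii) we may take $\rho=0$. For (iii) we take $\rho\in(0,1]$ so small that $\|V\|_{s,\rho}\le2\|V\|_{s,0}$. Write $\|V\|=\|V\|_{s,\rho}$. This bounds the operator norm of $V$.

A *scale* is an integer $N\ge\max\{N_*,\gamma^{-1},\|V\|\}$, where $N_*=N_*(\nu,\tau)$ is sufficiently large. We always put
$$R=N^r,\qquad N'=N^\chi .$$
Throughout, $\omega\in DC(\gamma,\tau)$. So $|k\cdot\omega|\le N|k|$, and $\|k\cdot\omega\|_{\mathbb T}\ge N^{-1}|k|^{-\tau}$ for $k\neq0$.

On $\ell^2(\mathbb Z^\nu;L^2(\mathbb R))$ we have
$$(Ku)(k)=(k\cdot\omega+H)u(k)+\sum_qV_{k-q}u(q).$$
If $Ku=Eu$, the translate $u(\cdot+p)$ solves the same equation with energy $E-p\cdot\omega$.

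Let $K_N$ be the compression of $K$ to $|k|\le N$. The Hermite index is not truncated. The spectrum $\sigma_N$ of $K_N$ is discrete and lies in $[-2N^2,\infty)$. By min–max, an interval of length $\ell$ contains at most
$$(2N+1)^\nu(\ell+2N+1) \tag{5}$$
eigenvalues, counted with multiplicity.

Call $J\in\mathbb Z$ a *defect* if $|J|\le2R$, or if $J>2R$ and
$$\sum_{|i-J|,|j-J|\le2R}\ \sum_k|(V_k)_{i+1,j+1}-(V_k)_{ij}|>R^{-2}.$$
Sum the left side over $J$, applying Lemma 1 to each pair of offsets $(i-J,j-J)$. This shows that the number of defects among any $L$ consecutive integers is at most
$$4R+1+CR^5\|V\|L^{9/10}\le R^7L^{9/10}. \tag{6}$$
If $J>2R$ is not a defect, then telescoping gives
$$\sum_k|(V_k)_{i+l,j+l}-(V_k)_{ij}|\le R^{-2}\quad\text{for }i,j,i+l,j+l\in[J-2R,J+2R]. \tag{7}$$

**Lemma 2.** *Suppose $J$ is not a defect, $\lambda\in\sigma_N$, and $|\lambda-J|\le R$. Then some $\tilde\lambda\in\sigma_N\cap[J-1,J+1]$ satisfies $\|\lambda-\tilde\lambda\|_{\mathbb T}\le5N^2/R$.*

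*Proof.* Since $\lambda\ge-2N^2$, we have $J>2R$. For an integer $m>R$, let $P=P_m$ be the projection onto the Hermite indices $|j-m|\le R$, and let $Q=1-P$. If $z$ is real and $|z-m|\le1$, then $G=(Q(K_N-z)Q)^{-1}$ exists on the range of $Q$, and $\|G\|\le2/R$.

If $K_Nu=zu$ and $u\ne0$, then $Qu=-GQVPu$. So $Pu\ne0$ and $(PK_NP-z)Pu=PVGQVPu$.

Conversely, suppose $v=Pv$ and $PK_Nv=zv$. Then $u=v-GQVv$ satisfies $\|u\|\ge\|v\|$ and $(K_N-z)u=-PVGQVv$.

Thus an eigenvalue in $[m-1,m+1]$ of either $K_N$ or its compression $P_mK_NP_m$ lies within $2N^2/R$ of the spectrum of the other.

Let $J'$ be an integer nearest to $\lambda$, so that $|J'-J|\le R$. After shifting Hermite indices, the compressions $P_{J'}K_NP_{J'}-J'$ and $P_JK_NP_J-J$ differ in norm by at most $(2R+1)R^{-2}$. This follows from (7) and the Schur test. The three comparisons give an eigenvalue of $K_N$ within $5N^2/R$ of $\lambda-J'+J$. ∎

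Given $E\in\mathbb R$, call $p\in\mathbb Z^\nu$ *$N$-resonant* if
$$\operatorname{dist}(E-p\cdot\omega,\sigma_N)\le N^{-A}.$$

**Lemma 3.** *For every $E$, any distinct $N$-resonant sites $p_0,\dots,p_m$ satisfy*
$$m\le N^a+N^{-5}\sum_i|p_{i+1}-p_i|.$$
*In particular, $m\le2N^a$ if all steps have length at most $N^4$.*

*Proof.* Put $M=N^a$. By cutting the sequence into blocks, it suffices to show that a path through $M$ distinct resonant sites has length greater than $MN^5$. Suppose that some such path does not.

Choose $\lambda_i\in\sigma_N$ within $N^{-A}$ of $E-p_i\cdot\omega$. We have $|p_i-p_{i'}|\le N^\chi$ and $A\ge\chi\tau+2$. Hence
$$\|\lambda_i-\lambda_{i'}\|_{\mathbb T}\ge(2N)^{-1}|p_i-p_{i'}|^{-\tau}\qquad(i\ne i'). \tag{8}$$
In particular, the $\lambda_i$ are distinct.

Put $n=N^{\nu+2}$. By (5), an interval of length $2$ contains fewer than $n$ eigenvalues. Split the path into $M/n$ groups of $n$ consecutive sites. At least half of the groups have diameter at most $2nN^5\le N^{\nu+8}$.

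To each such group attach an integer $J$ nearest to its first $\lambda_i$. Every $\lambda_i$ in the group is within $R$ of $J$. If $J$ were not a defect, Lemma 2 and the pigeonhole principle would give two indices in the group with
$$\|\lambda_i-\lambda_{i'}\|_{\mathbb T}\le10N^{2-r}.$$
This contradicts (8), because $r\ge(\nu+8)\tau+4$. So $J$ is a defect.

Each $J$ is attached to fewer than $n$ groups, since the $\lambda_i$ are distinct. All these $J$ lie among $2MN^6$ consecutive integers. Thus (6) gives
$$\frac M{2n^2}\le R^7(2MN^6)^{9/10}.$$
It follows that $M^{1/10}\le4N^{2\nu+7r+10}$, contrary to the choice of $a$. ∎

## 4. Peaks and the multiscale induction

A *generalized eigenfunction* is a nonzero sequence $u(k)\in\operatorname{Dom}H$ that solves $Ku=Eu$ at each $k$ and satisfies $\|u(k)\|\le C(1+|k|)^\nu$. Fix such a $u$. Resonance will refer to its energy $E$.

Put
$$w(t)=(1+t)^se^{\rho t},\qquad w_N(k)=w(|k|/N).$$
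Then $w_N(k+q)\le w_N(k)w_N(q)$, and
$$\sum_k\|V_k\|_\infty w_N(k)\le\|V\|,\qquad\sum_{|k|\ge N/2}\|V_k\|_\infty w_N(k)\le(3/N)^s\|V\|. \tag{9}$$

Call $p$ an *$N$-peak* if
$$\|u(q)\|\le w_N(q-p)\|u(p)\|\quad\text{for all }q.$$
For every $k$ there is an $N$-peak $p$ with
$$\|u(k)\|\le\|u(p)\|/w_N(p-k). \tag{10}$$
Indeed, the right side attains its maximum over $p\in\mathbb Z^\nu$ because $s>\nu$. By submultiplicativity, a maximizer is a peak.

At a peak, the equation and (9) give $\|(p\cdot\omega+H-E)u(p)\|\le\|V\|\,\|u(p)\|$. Hence
$$\operatorname{dist}\big(E-p\cdot\omega,\{0,1,2,\dots\}\big)\le\|V\|. \tag{11}$$

The following cutoff criterion will be used twice.

**Lemma 4.** *Let $\|u(0)\|=1$ and $0\in X\subset\{|k|\le N'\}$. Suppose that, for every $|k|\le N'$,*
$$\sum_q|1_X(q)-1_X(k)|\,\|V_{k-q}\|_\infty\|u(q)\|\le (N')^{-A-\nu}. \tag{12}$$
*Then $0$ is $N'$-resonant.*

*Proof.* We have
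$$((K-E)1_Xu)(k)=\sum_q(1_X(q)-1_X(k))V_{k-q}u(q).$$
So $\|(K_{N'}-E)1_Xu\|\le (N')^{-A}$, while $\|1_Xu\|\ge1$. ∎

Call a subset of $\mathbb Z^\nu$ *$N$-sparse* if every sequence $p_0,\dots,p_m$ of distinct points in it, with steps of length at most $N^2$, has $m\le2N^a$.

**Lemma 5.** *If the $N$-peaks form an $N$-sparse set, then every $N'$-peak is $N'$-resonant.*

*Proof.* Translate the $N'$-peak to $0$ and normalize $\|u(0)\|=1$. Then $0$ is also an $N$-peak.

Let $\mathcal C$ be the set of $N$-peaks reachable from $0$ through $N$-peaks by steps of length at most $N^2$. By sparseness, $\mathcal C\subset\{|k|\le2N^{a+2}\}$. All other $N$-peaks are at distance greater than $N^2$ from $\mathcal C$. We check (12) for
$$X=\{k:\operatorname{dist}(k,\mathcal C)\le N^2/2\}.$$

For $|k|\le N'$ we have $\|u(q)\|\le w_{N'}(q)\le w(1)w_N(q-k)$. By (9), the terms with $|k-q|>N$ contribute at most $w(1)(3/N)^s\|V\|$.

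In a nonzero term with $|k-q|\le N$, we have $|q|\le N'$ and $|\operatorname{dist}(q,\mathcal C)-N^2/2|\le N$. So $q$ is at distance at least $N^2/4$ from every $N$-peak. Let $p$ be the peak that (10) assigns to $q$, and put $t=|p-q|$. Then
$$\|u(q)\|\le\frac{w_{N'}(p)}{w_N(p-q)}\le w(1)\frac{w(t/N')}{w(t/N)}\le w(1)\Big(\frac Nt+\frac N{N'}\Big)^s\le w(1)\Big(\frac5N\Big)^s.$$

The left side of (12) is therefore at most
$$2w(1)5^sN^{1-s}\le N^{2-s}=(N')^{-A-\nu}.\qquad∎$$

**Proposition 6.** *Under (a) or (b), there is a scale $N_0$, independent of $u$ and $E$, with the following property. Put $N_{n+1}=N_n^\chi$. Then every $N_n$-peak is $N_n$-resonant, for all $n\ge1$.*

*Proof.* By Lemmas 3 and 5 and induction, it suffices that the $N_0$-peaks form an $N_0$-sparse set.

In case (a), take $N_0=\lceil N_*/\gamma\rceil$ and $c=\frac14(2N_*)^{-A}$. Then $2\|V\|\le N_0^{-A}$. Each nonnegative integer is within $\|V\|$ of $\sigma_{N_0}$. By (11), all $N_0$-peaks are $N_0$-resonant, and Lemma 3 applies.

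Case (b) is Lemma 7 below. ∎

## 5. The initial scale for large periodic potentials

**Lemma 7.** *Let $\nu=1$. For all sufficiently large $N$, uniformly in $u$ and $E$, the $N$-peaks form an $N$-sparse set.*

*Proof.* Here $R=N^{12\tau}$. Constants $C$ may depend on $V,\gamma,\tau$, but not on $N,u,E$.

Suppose sparseness fails. Then there is a real interval $I$ of length greater than $2N^a$ in which every closed subinterval of length $N^2$ contains a peak.

Remove a segment of length $2N^2$ from each end of $I$. The image of what remains under $y\mapsto E-y\omega$ contains at least $N^{a-2}$ consecutive integers. By (6), one of them, $J=E-y\omega$, is not a defect. Choose peaks
$$p_-\in[y-2N^2,y-N^2],\qquad p_+\in[y+N^2,y+2N^2].$$
Then $|E-p_\pm\omega-J|\le2N^3$. By (11), $J\ge-3N^3$. As $J$ is not a defect, it follows that $J>2R$. Put $T_0=(V_0)_{JJ}$.

**Claim.** *There are integers $k_\pm$ with $|k_\pm-p_\pm|\le C$ and $\|k_\pm\omega+T_0-E\|_{\mathbb T}\le CN^{-3\tau}$.*

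The claim gives $0<k_+-k_-\le5N^2$ and $\|(k_+-k_-)\omega\|_{\mathbb T}\le CN^{-3\tau}$. For large $N$ this contradicts the Diophantine condition.

To prove the claim, translate the peak to $0$ and normalize $\|u(0)\|=1$. Now $|E-J|\le2N^3$.

*Step 1: truncation.* For $|k|\le N$, the peak property and (9) give
$$\|u(k)\|+\|(k\omega+H-E)u(k)\|\le C. \tag{13}$$
This has two consequences. First, $|u(0,j_0)|\ge1/C$ for some $j_0$ with $|j_0-E|\le C$. Second, for $|k|\le N$, the part of $u(k)$ with $|j-J|>R$ has norm at most $C/R$.

Define functions on $\mathbb Z^2$ by
$$v(k,j)=u(k,j)\,1_{|k|\le N,\ |j-J|\le R},\qquad T(k,l)=(V_k)_{J+l,J}\,1_{|l|\le2R},\qquad d(k,l)=k\omega+l.$$
Put $f=(d-E)v+T*v$. Since $\sum_l|T(k,l)|^2\le\|V_k\|_\infty^2$, estimate (13) gives $|f|\le C$ everywhere.

For $|k|\le N/2$ and $|j-J|\le R$, the equation for $u$ gives
$$f(k,j)=(T*v)(k,j)-\sum_{q,i}(V_{k-q})_{ji}\,u(q,i).$$
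The terms with $|q|>N$ contribute $O(N^{-s})$, by (9). Those with $|q|\le N$ and $|i-J|>R$ contribute $O(1/R)$. By (7), the remaining terms cancel $T*v$ up to $O(1/R)$. Thus $|f(k,j)|\le C/R$ in this region.

*Step 2: gauge transformation.* Put $g=T/d$ away from $(0,0)$, and $g(0,0)=0$. Consider the convolution algebra $\ell^1(\mathbb Z^2)$ with the submultiplicative weight $(1+|k|)^{3\tau}(1+|l|)^{1/4}$. By Cauchy–Schwarz, the norm of $g$ is at most
$$\sum_k(1+|k|)^{3\tau}\|V_k\|_\infty\Big(\sum_{l:\,(k,l)\ne0}\frac{(1+|l|)^{1/2}}{|k\omega+l|^2}\Big)^{1/2}\le C\sum_k(1+|k|)^{4\tau+1}\|V_k\|_\infty\le C.$$
So the convolution exponentials $G_\pm=\exp_*(\pm g)$ also have norm at most $C$.

Multiplication by $d$ is a derivation for convolution, and $dg\in\ell^1$. Hence $dG_+=(T-T_0\delta_0)*G_+$. It follows that $z=G_+*v$ satisfies
$$(d+T_0-E)z=G_+*f.$$
For $|k|\le N/4$ and $|j-J|\le R/2$, the bounds on $f$ and the weighted bound on $G_+$ give
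$$|(G_+*f)(k,j)|\le C\big(R^{-1}+N^{-3\tau}+R^{-1/4}\big)\le CN^{-3\tau}.$$

Finally, $|z|\le C$, $v=G_-*z$, and $|v(0,j_0)|\ge1/C$. The $\ell^1$ tails of $G_-$ tend to zero uniformly. So $|z(k,j)|\ge1/C$ at some point within distance $C$ of $(0,j_0)$. At that point, $|k\omega+j+T_0-E|\le CN^{-3\tau}$. This proves the claim. ∎

## 6. Pure point spectrum

**Lemma 8.** *For almost every $\omega\in DC(\gamma,\tau)$, the following holds for all sufficiently large $N$ and all $E$. If $p$ and $q$ are $N$-resonant and $|E-p\cdot\omega|\le N^B$, then $|p-q|\notin[3N,N^B]$.*

*Proof.* Let $\lambda_1(\omega)\le\lambda_2(\omega)\le\cdots$ be the eigenvalues of $K_N$. A violation gives
$$|k\cdot\omega+\lambda_m(\omega)-\lambda_{m'}(\omega)|\le2N^{-A},\qquad3N\le|k|\le N^B.$$
Both eigenvalues are at most $2N^{B+1}$. By (5), $m,m'\le N^{B+\nu+2}$.

By min–max, each $\lambda_m$ is $N$-Lipschitz in each coordinate of $\omega$. Choose $i$ with $|k_i|=|k|$. The function inside the absolute value is then monotone in $\omega_i$, with slope at least $N$ in modulus.

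So each triple $(k,m,m')$ excludes a set of measure at most $C_\gamma N^{-A}$. The total measure is at most
$$C_\gamma N^{\nu B+2(B+\nu+2)-A}\le C_\gamma N^{-2}.$$
The Borel–Cantelli lemma finishes the proof. ∎

Fix such an $\omega$ through the end of Section 8.

**Every generalized eigenfunction is square summable.** Choose $k_0$ with $u(k_0)\ne0$, and let $N=N_n$ be large. The peak $p$ that (10) assigns to $k_0$ satisfies
$$(1+|p-k_0|/N)^s\le C(1+|p|)^\nu.$$
Since $s>2\nu$, this forces $|p|\le N^2$. In particular, $|E-p\cdot\omega|\le N^B$.

By Proposition 6 and Lemma 8, every $N$-peak $q$ has $|q|\le2N^2$ or $|q|\ge N^B/2$. If $N^3\le|k|\le N^{3\chi}$, it follows that $|q-k|\ge\frac12\max\{|q|,|k|\}$. Then (10) gives
$$\|u(k)\|\le C\sup_{t\ge|k|}t^\nu(t/2N)^{-s}\le C|k|^{\nu-2s/3}.$$
The ranges $[N_n^3,N_n^{3\chi}]$ cover all large values of $|k|$. So $u\in\ell^2$, and $u$ is an eigenfunction of $K$.

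**Proof of Theorem 1(i).** We recall the standard eigenfunction expansion argument. Let $\mathbf e_n$, $n=(k,j)$, be the Fourier–Hermite basis, and define
$$\mu(S)=\sum_{n=(k,j)}(1+|k|)^{-2\nu}\langle\mathbf e_n,1_S(K)\mathbf e_n\rangle.$$
This measure has the same null sets as the spectral resolution of $K$. It is locally finite, because
$$\int\frac{d\mu(E)}{1+E^2}\le(1+\|V\|)^2\sum_{k,j}\frac{(1+|k|)^{-2\nu}}{1+(k\cdot\omega+j)^2}<\infty.$$

Let $F_{nn'}(E)$ be the density of $\langle\mathbf e_n,1_S(K)\mathbf e_{n'}\rangle$ with respect to $\mu$. For $\mu$-almost every $E$, this matrix is positive semidefinite and $\sum_n(1+|k|)^{-2\nu}F_{nn}=1$. So some column is nonzero, and each column $u=F_{\cdot\,n'}$ satisfies
$$\sum_k(1+|k|)^{-2\nu}\|u(k)\|^2\le F_{n'n'}.$$

The vector $K\mathbf e_n$ lies in the dual weighted space. Taking densities in $\langle K\mathbf e_n,1_S(K)\mathbf e_{n'}\rangle$, for bounded $S$, therefore gives $Ku=Eu$ componentwise, for $\mu$-almost every $E$. The equation implies $u(k)\in\operatorname{Dom}H$.

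Thus $\mu$-almost every $E$ has a generalized eigenfunction, and hence is an eigenvalue. The eigenvalues form a countable set, so $\mu$ is pure point. ∎

## 7. Reducibility at every phase

We first need a uniform decay estimate. Let $u$ be a normalized eigenfunction with eigenvalue $E$, and suppose $\|u(k)\|$ is largest at $k=0$. Then $0$ is a peak at every scale. We claim that
$$\|u(k)\|\le|k|^{-s/2}\quad\text{for }|k|\ge L(E):=C_\omega+|E|^{1/(2\nu)}, \tag{14}$$
with $C_\omega$ independent of $u$.

Indeed, choose $N=N_n$ with $N^3\le|k|\le N^{3\chi}$. Then $|E|\le|k|^{2\nu}\le N^B$. By Proposition 6 and Lemma 8, no $N$-peak $q$ has $3N\le|q|\le N^B$. So (10) gives $\|u(k)\|\le(2N/|k|)^s\le|k|^{-s/2}$.

**Floquet modes.** The set of eigenvalues is invariant under adding $k\cdot\omega$, and $k\mapsto k\cdot\omega$ is injective. Choose one eigenvalue in each class modulo $\omega\cdot\mathbb Z^\nu$, and an orthonormal basis of its eigenspace. Translate each chosen eigenfunction so that its maximum is at $0$.

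We obtain eigenfunctions $u_m$, with eigenvalues $E_m$, whose translates form an orthonormal basis. Put
$$\phi_m(\theta)=\sum_ku_m(k)e^{ik\cdot\theta},\qquad f_{mj}(\theta)=\langle h_j,\phi_m(\theta)\rangle.$$
By (14) and the equation, $\phi_m\in C^1(\mathbb T^\nu;L^2)\cap C(\mathbb T^\nu;\operatorname{Dom}H)$.

The Fourier coefficients of $\langle\phi_m(\theta),\phi_{m'}(\theta)\rangle$ are $\delta_{mm'}\delta_{k0}$. So the $\phi_m(\theta)$ are orthonormal for every $\theta$.

Use normalized measure on $\mathbb T^\nu$. Parseval's identity for $g(\theta)h_j$ gives $\int|g|^2=\int|g|^2\sum_m|f_{mj}|^2$ for all $g\in L^2(\mathbb T^\nu)$. Hence
$$\sum_m|f_{mj}(\theta)|^2=1\quad\text{for almost every }\theta. \tag{15}$$

**Completeness for every $\theta$.** We show that the series (15) converges uniformly. The eigenvalue equation gives
$$\sum_{k,j}|k\cdot\omega+j-E_m|^2|u_m(k,j)|^2\le\|V\|^2. \tag{16}$$

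Let $T$ be large and $|E_m|\le T$. By (14) and (16), at least half the mass of $u_m$ lies in $j\le(2+\gamma^{-1})T$. Integrating (15) and summing over these $j$ gives
$$\#\{m:|E_m|\le T\}\le CT.$$

Now fix $j$. For large $|E_m|$ and $|k|<L(E_m)$, we have $|k\cdot\omega+j-E_m|\ge|E_m|/2$. By (14), (16) and Cauchy–Schwarz,
$$\sup_\theta|f_{mj}|\le\sum_k|u_m(k,j)|\le C\frac{L(E_m)^{\nu/2}}{|E_m|}+CL(E_m)^{\nu-s/2}\le C|E_m|^{-3/4}.$$
Together with the counting bound, this gives $\sum_m\sup_\theta|f_{mj}|^2<\infty$.

Therefore (15) holds for every $\theta$ and $j$. So $(\phi_m(\theta))_m$ is an orthonormal basis for every $\theta$.

**Proof of Theorem 1(ii).** Index the modes by $m\ge0$, and set
$$U(\theta)h_m=\phi_m(\theta),\qquad Dh_m=E_mh_m.$$
Then $U$ is unitary and strongly continuous, and hence so is $U^*$. Each function $e^{-itE_m}\phi_m(\theta+\omega t)$ solves (1). This proves (2).

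The expansion of any solution in these modes converges uniformly in $t$, so the solution is almost periodic. Each of the families $U(\theta)^*$, $e^{-itD}$ and $U(\theta)$ maps a compact set into a single compact set. This gives the precompactness statement. ∎

## 8. Exponential decay

Let $\rho>0$, and let $u\in\ell^2$ be an eigenfunction. Say that $\mathcal P(N,\kappa)$ holds if for every $k$ there is an $N$-resonant site $p$ with
$$\|u(k)\|\le\|u(p)\|\,e^{-\kappa(|k-p|-N)}.$$
By (10) and Proposition 6, $\mathcal P(N_n,\rho/N_n)$ holds for all $n\ge1$.

**Lemma 9.** *Let $N$ be sufficiently large, independently of $u$, and let $\rho/(2N)\le\kappa\le\rho$. Then $\mathcal P(N,\kappa)$ implies $\mathcal P(N',\kappa')$, where $\kappa'=(1-1/N)^2\kappa$.*

*Proof.* Let $S$ be the set of $N$-resonant sites. Define a pseudometric on $S$ by
$$d(p,q)=\inf\sum_i\big(|p_{i+1}-p_i|-N^4\big)_+,$$
where the infimum is over finite paths in $S$ from $p$ to $q$. Loops can be erased, so Lemma 3 gives
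$$d(p,q)\ge(1-1/N)|p-q|-N^{a+4}.$$

Put $\eta=(1-1/N)\kappa$. Given $k_0$ with $u(k_0)\ne0$, let $p_0$ be the site supplied by $\mathcal P(N,\kappa)$. Let $p\in S$ maximize $\|u(p)\|e^{-\eta d(p_0,p)}$. Then
$$\|u(k_0)\|\le\|u(p)\|\,e^{-\kappa'|k_0-p|+\kappa(N^{a+4}+N)}\le\|u(p)\|\,e^{-\kappa'(|k_0-p|-N')}.$$
It remains to show that $p$ is $N'$-resonant.

Translate $p$ to $0$ and normalize $\|u(0)\|=1$. Let $\mathcal C$ be the set reachable from $0$ within $S$ by steps of length at most $N^4$. By Lemma 3, $\mathcal C\subset\{|k|\le2N^{a+4}\}$. Put $\Delta(q)=\operatorname{dist}(q,\mathcal C)$. Maximality gives
$$\|u(q')\|\le e^{\eta d(0,q')}\le e^{\eta\Delta(q')}\qquad(q'\in S).$$

For an arbitrary $q$, let $q'\in S$ be supplied by $\mathcal P(N,\kappa)$. There are two cases.

- If $q'\in\mathcal C$, then $\|u(q)\|\le e^{\kappa(N-\Delta(q))}$.
- Otherwise $\Delta(q')>N^4$ and $|q-q'|\ge\Delta(q')-\Delta(q)$. Then $\|u(q)\|\le e^{\kappa(N+\Delta(q)-N^3)}$.

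Take $X=\{\Delta\le N^2\}$. If exactly one of $k,q$ lies in $X$, then $|\Delta(q)-N^2|\le|k-q|$. In both cases we get
$$\|u(q)\|\le e^{\kappa|k-q|}e^{-\kappa N^2/2}.$$
So the left side of (12) is at most $Ne^{-\rho N/4}$. For large $N$, Lemma 4 applies. ∎

**Proof of Theorem 1(iii).** Iterate Lemma 9 from one fixed large scale $N_n$. Since $\prod_n(1-1/N_n)^2>0$, there is $\kappa_*>0$, independent of $u$, such that $\mathcal P(N_n,2\kappa_*)$ holds for all large $n$.

Translate the maximum of $u$ to $0$, so that $0$ is $N_n$-resonant for all $n\ge1$. For large $N=N_n$, Lemma 8 shows that no resonant site $p$ has $3N\le|p|\le N^B$. If $N^3\le|k|\le N^{3\chi}$, every resonant $p$ therefore satisfies $|k-p|-N\ge|k|/2$. Hence $\|u(k)\|\le\|u(0)\|e^{-\kappa_*|k|}$ for all large $|k|$. ∎

**Hermite decay for the potential of [W].** For $W=e^{-x^2}$, [W, Lemma 2.1] gives
$$|W_{ij}|\le C(1+i+j)^{-1/2}e^{-(\sqrt i-\sqrt j)^2/4}.$$
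By the Schur test, $V$ is then bounded on the space $\mathcal X$ with norm $\|e^{\sqrt j}u\|_{\ell^2}$.

Let $Q$ be the indicator of $\{k\cdot\omega+j-E\ge C_1\}$. On the complement, $j\le C(1+|k|)$. So (iii) gives $(1-Q)u\in\mathcal X$. Moreover,
$$Qu=-Q(k\cdot\omega+j-E)^{-1}V\big(Qu+(1-Q)u\big).$$
For large $C_1$, the operator on the right has norm at most $1/2$ on both $\ell^2$ and $\mathcal X$. The Neumann series shows that $u\in\mathcal X$. Taking the geometric mean with (iii) gives the bound stated in Section 1.

## 9. Proof of Theorem 2

### Building blocks

Fix a smooth nonzero function $\beta$ with $0\le\beta\le1$, supported in $[\frac12,\frac34]$. For $x=\sqrt{2J+1}\cos\alpha$, put
$$\Phi_J(x)=\int_x^{\sqrt{2J+1}}\sqrt{2J+1-y^2}\,dy-\frac\pi4=\frac{2J+1}4(2\alpha-\sin2\alpha)-\frac\pi4.$$
Define
$$W^{J,l}(x)=\beta(\cos\alpha)\cos(2\Phi_J+l\alpha),$$
extended by zero. This function is smooth and bounded by $1$. For $0\le l\le J$, its derivative is bounded by $C|x|$.

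At fixed $x$ we have $\partial_J\Phi_J=\alpha$. So the Plancherel–Rotach formula [Sz, Theorem 8.22.9] gives, for fixed $b\in\mathbb Z$ and uniformly on the support,
$$h_{J+b}(x)=\sqrt{2/\pi}\,(2J+1-x^2)^{-1/4}\big(\cos(\Phi_J+b\alpha)+O(1/J)\big).$$
Insert this into the matrix elements of $W^{J,l}$. The terms that still contain $\Phi_J$ tend to zero, by the Riemann–Lebesgue lemma. Hence, as $J\to\infty$,
$$(W^{J,l})_{J+b,J+b'}\to\zeta(b+b'-l),\qquad\zeta(m)=\frac1{2\pi}\int_0^\pi\beta(\cos\alpha)\cos m\alpha\,d\alpha.$$
Here $\zeta(0)>0$, and $\zeta(m)\to0$ as $|m|\to\infty$. The limit matrix $\Gamma_l=(\zeta(b+b'-l))_{b,b'}$ is self-adjoint on $\ell^2(\mathbb Z)$, with norm at most $1$.

### The potential

Call $(\mu,\delta,k,l)$ *admissible* if $|\mu|\le1$, $k\in\mathbb Z^\nu$, $l\in\mathbb N$, and $0\le\delta\le e^{-\nu|k|}$. Let $(\mu_n,\delta_n,k_n,l_n)$ list every admissible quadruple with rational $\mu,\delta$ infinitely often. Choose $J_n\ge\max\{2,l_n\}$ with $J_{n+1}\ge J_n^4$. Set
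$$V(x,\theta)=\sum_n\Big(\mu_nW^{J_n,0}(x)+\delta_n\cos(k_n\cdot\theta)\,W^{J_n,l_n}(x)\Big).$$
The summands have disjoint, locally finite supports in $x$. So $V$ has the stated regularity and bounds.

For fixed $b$, the mass of $h_{J_n+b}$ on the earlier supports is $O(J_{n-1}^{1/2}J_n^{-1/6})$, by the sup bound. Its mass on the later supports is $O(J_n/J_{n+1})$, by Chebyshev's inequality. Both tend to zero.

Identify $h_{J_n+b}$ with the basis vector $\mathbf e_b\in\ell^2(\mathbb Z)$. For every admissible quadruple there is then a subsequence along which $V(\theta)$ converges weakly, for all $\theta$, to
$$\mu\Gamma_0+\delta\cos(k\cdot\theta)\Gamma_l .$$

### The limit equations

Let $Z\mathbf e_b=b\,\mathbf e_b$. Along such a subsequence, $e^{iJ_nt}\mathcal U(t,\theta)$ converges strongly to the propagator of
$$Z+\varepsilon\mu\Gamma_0+\varepsilon\delta\cos\big(k\cdot(\theta+\omega t)\big)\Gamma_l. \tag{17}$$

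To see this, put $\psi_n(t)=e^{iJ_nt}\mathcal U(t,\theta)\mathbf e_b$. Both $V$ and $\partial_\theta V$ are bounded. Duhamel's formula for $\psi_n'$ therefore gives
$$\|\psi_n'(t)\|+\|Z\psi_n(t)\|\le C_b(1+|t|),$$
uniformly in $n$. Since $Z$ has compact resolvent, the Arzelà–Ascoli theorem applies. Every limit point solves the equation generated by (17), and that solution is unique.

Suppose $\Omega=k\cdot\omega>0$, and put
$$M(\Omega)=\sup_t\|\mathcal U(t,\omega\pi/\Omega)-\mathcal U(t,0)\|.$$
The phase shift $\omega\pi/\Omega$ reverses the sign of the cosine in (17). Write $Z_y=Z+y\Gamma_0$. For $|y|\le|\varepsilon|$, every $l$, and all small $\eta>0$, the propagators $\mathcal U_\pm$ of $Z_y\pm\eta\cos(\Omega t)\Gamma_l$ therefore satisfy
$$\sup_t\|\mathcal U_+(t)-\mathcal U_-(t)\|\le M(\Omega). \tag{18}$$

### An exact resonance

For small $y$, the operator $Z_y$ has an orthonormal eigenbasis $\xi_b(y)$, with continuous eigenvalues $\lambda_b(y)$. Uniformly in $b$,
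$$\xi_b(y)=\mathbf e_b+O(y),\qquad\lambda_b(y)=b+y\,\zeta(2b)+O(y^2).$$
Fix $y_0\in(0,|\varepsilon|]$ sufficiently small. Then
$$\langle\xi_l,\Gamma_l\xi_0\rangle=\zeta(0)+O(y)\ne0\qquad(|y|\le y_0).$$
Also, for all large $l$, the range of $\lambda_l-\lambda_0$ on $[-y_0,y_0]$ contains every number within $y_0\zeta(0)/2$ of $l$.

Since $\omega\ne0$, Dirichlet's theorem gives arbitrarily large values $\Omega=k\cdot\omega$ that are this close to an integer $l$. For each such $\Omega$, choose $y$ with $\lambda_l(y)-\lambda_0(y)=\Omega$.

### Averaging

The operator $e^{itZ_y}\mathcal U_\pm(t)$ is the propagator of $\pm\eta F(t)$, where
$$F(t)=\cos(\Omega t)\,e^{itZ_y}\Gamma_le^{-itZ_y}.$$
Testing on the eigenvectors $\xi_b$ shows that the time averages of $F$ converge strongly to a bounded self-adjoint operator $\bar F$. By the resonance,
$$\langle\xi_l,\bar F\xi_0\rangle=\tfrac12\langle\xi_l,\Gamma_l\xi_0\rangle\ne0.$$

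For any continuous vector function $v$, approximation by step functions shows that
$$\int_0^t\big(F(t_1/\eta)-\bar F\big)v(t_1)\,dt_1\to0\qquad(\eta\to0),$$
locally uniformly in $t$. Apply this to $v(t)=e^{\mp it\bar F}v_0$ and use Gronwall's inequality. We obtain
$$e^{itZ_y/\eta}\,\mathcal U_\pm(t/\eta)\to e^{\mp it\bar F}\quad\text{strongly}.$$
Since $\bar F\ne0$, estimate (18) gives
$$M(\Omega)\ge\sup_t2\|\sin(t\bar F)\|=2.$$
This holds for arbitrarily large $\Omega$, which proves (3).

Finally, suppose (2) holds for $\theta=0$. The cocycle identity then gives (2) for $\theta=\omega t'$. Hence
$$\|\mathcal U(t,\omega t')-\mathcal U(t,0)\|\le2\sup_\theta\|U(\theta+\omega t')-U(\theta)\|.$$
This contradicts (3) if $U$ is norm-continuous, and also if $\sup_\theta\|U(\theta)-I\|<1/2$. ∎
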